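\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,dsfont,enumerate}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathds{1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\mul}{mul}
\DeclareMathOperator{\IM}{Im}
\renewcommand{\Im}{\IM}

\begin{document}

\begin{flushleft}
{\Large\bf Spectral multiplicity on star-graphs with standard\\[1mm]
interface conditions: a proof without boundary limits}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
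\end{center}

\begin{abstract}
\noindent
Simonov and Woracek determined the multiplicity of the singular spectrum for a pasting of finitely many boundary relations, in particular for Schr\"odinger operators on star-graphs with Kirchhoff conditions. We give a short proof of their theorem in full generality. It consists of one unitary equivalence and one inequality for intervals. Matrix valued measures, pointwise differentiation of measures, and boundary limits of Cauchy or Poisson integrals are not needed.
\end{abstract}
\begin{flushleft}
{\small{\bf AMS MSC 2020:} 34\,B\,45, 34\,B\,20, 47\,A\,55, 47\,B\,25}
\end{flushleft}

\section{Introduction}

This paper gives a new proof of the main theorem of S.~Simonov and H.~Woracek in \cite{SW14}, which describes what happens to singular spectrum when selfadjoint operators are joined at one point.

The guiding example is a star-graph with edges $[0,e_l)$, $l=1,\dots,n$, where $n\geq2$ and the edges meet at $0$. Each edge carries a real potential $q_l\in L^1_{\rm loc}([0,e_l))$ and, in the limit circle case, a selfadjoint boundary condition at $e_l$. Let $A$ be the selfadjoint operator in $\bigoplus_l L^2(0,e_l)$ which acts as $u_l\mapsto-u_l''+q_lu_l$, subject to
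\begin{equation}\label{standard}
	u_1(0)=\dots=u_n(0),\qquad u_1'(0)+\dots+u_n'(0)=0\,.
\end{equation}
The condition $u_l(0)=0$ defines an operator $A_l$ on the $l$-th edge alone. One wants to read off the spectral multiplicity of $A$ from the spectral measures of the $A_l$. Roughly, the answer of \cite{SW14} is that singular spectrum shared by exactly $r\geq1$ edges survives with multiplicity $r-1$, and that all other singular spectrum of $A$ is simple.

For $n=2$ this contains the theorem of I.S.~Kac \cite{Kac} that a whole-line Schr\"odinger operator has simple singular spectrum; see also \cite{Gilbert}. The proof in \cite{SW14} computes, point by point, the rank of the density of an $n\times n$-matrix measure. It uses a functional model, a measurable diagonalization, de la Vall\'ee-Poussin's theorem, a lemma of Kac on quotients of Poisson integrals, two theorems of Poltoratski on Cauchy integrals, and the description of the absolutely continuous spectrum from \cite{GT}. Later work has widened the setting, to finite-dimensional perturbations \cite{Malamud} and to a generic class of interface conditions \cite{SW24}.\footnote{These two papers are cited for their scope; we make no comparison with the details of their proofs.} Multiplicity bounds for Jacobi operators on star-like graphs are proved in \cite{Levi,LM}, by subordinacy theory and again with Poltoratski's theorem.

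The closest predecessor of our argument is B.~Simon's proof of Kac' theorem \cite{Simon}. Simon splits off the cyclic subspace of a rank one perturbation, writes down a cyclic vector for its orthogonal complement, and applies the Aronszajn--Donoghue theorem \cite{Aronszajn,Donoghue}. We take the splitting from him. For $n\geq3$ the complement need not be cyclic, but it does not have to be analyzed: it is common to the coupled and the decoupled operator, and it cancels when multiplicities are counted. In place of the Aronszajn--Donoghue theorem we prove a two-weight $A_2$ inequality, which here takes a few lines. The idea of deriving mutual singularity from such an inequality comes from C.~Liaw and S.~Treil \cite{LT}; see also \cite{LST}. Our contribution is to show that these two ideas, stripped of all boundary limits, yield the entire theorem of \cite{SW14}. The only substantial results we quote are the spectral theorem with multiplicity, the Radon--Nikodym theorem, and the Herglotz representation. Each of them is needed already to state the theorem.

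Sections 2 and 3 contain definitions and three standard lemmas, which we prove so that nothing has to be imported from extension theory. Section 4 contains the general theorem and its proof. An appendix, not used elsewhere, treats the absolutely continuous spectrum.

\subsection*{The result and the two facts behind it}

Let $m_l$ be the Weyl function of $A_l$ and $\mu_l$ the measure in its Herglotz representation. Put $m:=\sum_lm_l$, $\mu:=\sum_l\mu_l$, and
\begin{equation}\label{r}
	r(x):=\#\{l:\,D_\mu\mu_l(x)>0\}\,,
\end{equation}
where $D_\mu\mu_l$ is the Radon--Nikodym derivative. The subscript $s$ marks the singular part of a measure with respect to Lebesgue measure $\lambda$, and $\sim$ means that two measures have the same null sets.

\begin{theorem}[\cite{SW14}]\label{star}
	Let $E$ be the spectral measure of the Schr\"odinger operator $A$, and let $E_s=E_{s,ac}+E_{s,s}$ be the Lebesgue decomposition of $E_s$ with respect to $\mu$. Then $E_{s,ac}\sim\one_{\{r>1\}}\cdot\mu_s$. The multiplicity function of $A$ equals $r-1$ almost everywhere with respect to $E_{s,ac}$, and equals $1$ almost everywhere with respect to $E_{s,s}$.
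\end{theorem}

\noindent
Let $\nu$ be the measure of the Herglotz function $-1/m$, and write $Q_\sigma$ for multiplication by the independent variable in $L^2(\sigma)$. We shall show that
\begin{gather*}
	A\oplus Q_\mu\ \cong\ Q_\nu\oplus Q_{\mu_1}\oplus\dots\oplus Q_{\mu_n}\,,\\
	\mu(I)\,\nu(I)\leq\lambda(I)^2\quad\text{for every bounded interval }I\,,
\end{gather*}
where $\cong$ denotes unitary equivalence. By the first line, pasting removes one layer of spectrum of type $\mu$ and adds one of type $\nu$. By the second, these two layers have no singular part in common. This gives the theorem.

\section{Preliminaries}

\subsection{The spectral multiplicity function}

Scalar measures other than $\lambda$ are finite positive Borel measures on $\R$, possibly zero. The measure with density $f$ with respect to $\sigma$ is written $f\cdot\sigma$. Inner products are linear in the first argument.

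A selfadjoint linear relation $T$ in a Hilbert space $H$ is the orthogonal sum of a selfadjoint operator $T_{op}$ and the relation $\{0\}\times\mul T$. By the spectral measure $E_T$ and the multiplicity function of $T$ we mean those of $T_{op}$. We extend $E_T$ by zero on $\mul T$, so that $(T-z)^{-1}=\int_\R(t-z)^{-1}dE_T(t)$ for $z\in\C\setminus\R$. A closed subspace $K$ which is invariant under all these resolvents \emph{reduces} $T$, that is, $T=T|_K\oplus T|_{K^\perp}$ with selfadjoint summands.

We use the spectral theorem in the following form.

\begin{theorem}[{\cite[Chapter 7]{BS}}]\label{spectral}
	Let $T$ be a selfadjoint operator in a separable Hilbert space, and let $\rho$ be a measure with $E_T\ll\rho$. Then $T$ is unitarily equivalent to multiplication by $x$ in a direct integral $\int^\oplus H(x)\,d\rho(x)$, where $H(x)=\{0\}$ is allowed. The function $N_T(x):=\dim H(x)$ is determined $\rho$-a.e.\ by the unitary equivalence class of $T$.
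\end{theorem}

\noindent
The function $N_T$ is the usual \emph{spectral multiplicity function}, continued by zero outside a carrier of $E_T$. Directly from this description we have
\begin{equation}\label{rules}
	E_T\sim\one_{\{N_T>0\}}\cdot\rho,\qquad
	N_{T\oplus T'}=N_T+N_{T'},\qquad
	N_{Q_\sigma}=\one_{\{D_\rho\sigma>0\}}\,,
\end{equation}
whenever $E_T,E_{T'},\sigma\ll\rho$. The equalities hold $\rho$-a.e.

\subsection{Herglotz functions and cyclic subspaces}

A \emph{Herglotz function} is an analytic function $h$ on $\C\setminus\R$ with $h(\bar z)=\overline{h(z)}$ and $\Im h(z)/\Im z\geq0$. It has a unique representation
\[
	h(z)=a+bz+\int_\R\frac{1+tz}{t-z}\,d\sigma(t)
\]
with $a\in\R$, $b\geq0$, and a measure $\sigma$, called \emph{the measure of $h$}; see, e.g., \cite{GT}. Taking imaginary parts gives
\begin{equation}\label{poisson}
	\frac{\Im h(z)}{\Im z}=b+\int_\R\frac{1+t^2}{|t-z|^2}\,d\sigma(t)\,.
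\end{equation}
Since $\Im h$ determines $h$ up to a real constant, this formula alone determines $b$ and $\sigma$.

\begin{definition}\label{field}
	Let $T$ be a selfadjoint relation in $H$ and $h$ a Herglotz function. A map $\varphi:\C\setminus\R\to H$ is a \emph{$\gamma$-field for $(T,h)$} if, for all $z\in\C\setminus\R$,
	\[
		\big(\varphi(z)-\varphi(i),\,z\varphi(z)-i\varphi(i)\big)\in T
		\qquad\text{and}\qquad
		\|\varphi(z)\|^2=\frac{\Im h(z)}{\Im z}\,.
	\]
\end{definition}

\noindent
The next lemma belongs to the classical theory of $Q$-functions, cf.\ \cite{LaTe}.

\begin{lemma}\label{model}
	Let $\varphi$ be a $\gamma$-field for $(T,h)$, let $K$ be the closed linear span of its values, and let $\sigma$ be the measure of $h$. Then $K$ reduces $T$, and $(T|_K)_{op}\cong Q_\sigma$.
\end{lemma}
\begin{proof}
	Put $u:=\varphi(i)$, $P:=E_T(\R)$, and $\sigma':=(E_T(\cdot)u,u)$. The first condition in Definition~\ref{field} says that
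	\[
		\varphi(z)=u+(z-i)(T-z)^{-1}u=(u-Pu)+\int_\R\frac{t-i}{t-z}\,dE_T(t)u\,.
	\]
	Hence $K$ is the closed span of $u$ and the vectors $(T-z)^{-1}u$. By the resolvent identity it reduces $T$. The operator $(T|_K)_{op}$ acts in $PK$ and has the cyclic vector $Pu$, so it is unitarily equivalent to $Q_{\sigma'}$. Taking norms in the last display gives
	\[
		\frac{\Im h(z)}{\Im z}=\|u-Pu\|^2+\int_\R\frac{1+t^2}{|t-z|^2}\,d\sigma'(t)\,.
	\]
	Comparison with \eqref{poisson} shows that $\sigma'=\sigma$.
\end{proof}

\section{Boundary relations}

\subsection{Boundary relations and their Weyl functions}

We need the notions of \cite{DHMS06,DHMS09} only for the boundary space $\C$. Elements of $H^2\times\C^2$ are written as $(f,g;\alpha,\beta)$.

\begin{definition}
	Let $S$ be a closed symmetric relation in $H$. A linear subspace $\Gamma\subseteq H^2\times\C^2$ is a \emph{boundary relation for $S^*$} if its projection $\dom\Gamma$ to $H^2$ is a dense subset of $S^*$, and if an element $(f,g;\alpha,\beta)$ lies in $\Gamma$ exactly when Green's identity
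	\begin{equation}\label{green}
		(g,f')-(f,g')=\beta\overline{\alpha'}-\alpha\overline{\beta'}
	\end{equation}
	holds for all $(f',g';\alpha',\beta')\in\Gamma$. It is \emph{of function type} if $(0,0;0,\beta)\in\Gamma$ implies $\beta=0$. It is a \emph{boundary function} if $(0,0;\alpha,\beta)\in\Gamma$ implies $\alpha=\beta=0$.
\end{definition}

\noindent
The requirement involving \eqref{green} combines Green's identity with maximality. It says precisely that
\[
	\tilde T:=\big\{\big(f\oplus\alpha,\ g\oplus(-\beta)\big):\ (f,g;\alpha,\beta)\in\Gamma\big\}
\]
is a selfadjoint relation in $H\oplus\C$. Recall also that $S$ is \emph{simple} (completely non-selfadjoint) if its defect spaces span $H$, that is, if $\bigcap_{z\notin\R}\ran(S-z)=\{0\}$.

The following facts are well known, cf.\ \cite{DHMS06}.

\begin{lemma}\label{edge}
	Let $\Gamma$ be a boundary relation of function type for $S^*$, and put $T:=\{(f,g):\,(f,g;0,\beta)\in\Gamma\text{ for some }\beta\}$.
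	\begin{enumerate}[$(i)$]
	\item For each $z\in\C\setminus\R$ there are unique $\gamma(z)\in H$ and $m(z)\in\C$ with
		\[
			\hat\gamma(z):=\big(\gamma(z),z\gamma(z);1,m(z)\big)\in\Gamma\,.
		\]
		The function $m$, called the \emph{Weyl function} of $\Gamma$, is a Herglotz function.
	\item The relation $T$ is selfadjoint, and $\gamma$ is a $\gamma$-field for $(T,m)$. If $v\in H$ and $f=(T-z)^{-1}v$, then $\big(f,zf+v;0,(v,\gamma(\bar z))\big)\in\Gamma$.
	\item If $S$ is simple, then $T_{op}\cong Q_\sigma$, where $\sigma$ is the measure of $m$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	\textit{Item $(i)$:} If $(f,zf;\alpha,\beta)\in\Gamma$, then \eqref{green} gives
	\begin{equation}\label{norm}
		\Im z\cdot\|f\|^2=\Im(\beta\bar\alpha)\,.
	\end{equation}
	So $\alpha=0$ forces $f=0$, and then $\beta=0$ because $\Gamma$ is of function type. This proves uniqueness. For existence, put $f\oplus\alpha:=(\tilde T-z)^{-1}(0\oplus1)$. Then $(f,zf;\alpha,-1-z\alpha)\in\Gamma$, and the previous observation shows that $\alpha\neq0$. Division by $\alpha$ gives $\hat\gamma(z)$, which depends analytically on $z$. Green's identity for $\hat\gamma(z)$ and $\hat\gamma(\bar z)$ gives $m(\bar z)=\overline{m(z)}$, and \eqref{norm} gives $\Im m(z)/\Im z=\|\gamma(z)\|^2\geq0$.

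	\smallskip\noindent
	\textit{Item $(ii)$:} By \eqref{green}, $T$ is symmetric. Let $v\in H$. Since $v\oplus0\in\ran(\tilde T-z)$, there is an element $(f',zf'+v;\alpha',\beta')\in\Gamma$. Subtracting $\alpha'\hat\gamma(z)$, we obtain an element $(f,zf+v;0,\beta)\in\Gamma$. Thus $\ran(T-z)=H$ for all nonreal $z$, so $T$ is selfadjoint and $f=(T-z)^{-1}v$. Green's identity for this element and $\hat\gamma(\bar z)$ reads $(v,\gamma(\bar z))=\beta$. Finally, $\hat\gamma(z)-\hat\gamma(i)$ has $\alpha$-component zero. Together with the formula for $\|\gamma(z)\|^2$, this shows that $\gamma$ is a $\gamma$-field for $(T,m)$.

	\smallskip\noindent
	\textit{Item $(iii)$:} Let $v$ be orthogonal to all values of $\gamma$. For each nonreal $z$, item $(ii)$ provides an element $(f,zf+v;0,0)\in\Gamma$. By \eqref{green}, $(f,zf+v)\in(\dom\Gamma)^*=S$. Hence $v\in\bigcap_{z\notin\R}\ran(S-z)=\{0\}$, and Lemma~\ref{model} applies with $K=H$.
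\end{proof}

\subsection{Pasting with standard interface conditions}

\begin{definition}\label{pasting}
	Let $n\geq2$. For $l=1,\dots,n$ let $S_l$ be a simple closed symmetric relation in a Hilbert space $H_l$, and let $\Gamma_l\subseteq H_l^2\times\C^2$ be a boundary relation of function type for $S_l^*$. Suppose that at least one $\Gamma_l$ is a boundary function. Put $H:=\bigoplus_lH_l$ and
	\[
		\Gamma_\Sigma:=\big\{(f,g;\alpha,\beta_1+\dots+\beta_n):\ (f_l,g_l;\alpha,\beta_l)\in\Gamma_l\text{ for all }l\big\}\subseteq H^2\times\C^2\,.
	\]
	The \emph{pasting of $\Gamma_1,\dots,\Gamma_n$ with standard interface conditions} is
	\[
		A:=\{(f,g):\ (f,g;\alpha,0)\in\Gamma_\Sigma\text{ for some }\alpha\}\,.
	\]
\end{definition}

\noindent
These are the hypotheses and the relation $A$ of \cite[\S3.3]{SW14}; the auxiliary relation $\Gamma_\Sigma$ is the sum construction of \cite{DHMS09}. Some of the spaces $H_l$ may be $\{0\}$, and $A$ may have a multivalued part. Neither case will need separate treatment.

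\begin{example}
	On the star-graph, let $\Gamma_l$ consist of all $(u,-u''+q_lu;u(0),u'(0))$, where $u$ lies in the maximal domain on the $l$-th edge and satisfies the condition at $e_l$, if there is one. Let $S_l$ be the operator obtained by requiring in addition $u(0)=u'(0)=0$. It is classical that $S_l$ is simple and that $\Gamma_l$ is a boundary function for $S_l^*$; see \cite[Chapter 6]{BHS}. The pasting is the operator given by \eqref{standard}. So Theorem~\ref{star} is a special case of Theorem~\ref{main} below.
\end{example}

\noindent
Let $A_l,\gamma_l,m_l$ be the objects $T,\gamma,m$ which Lemma~\ref{edge} attaches to $\Gamma_l$, and let $\mu_l$ be the measure of $m_l$. From now on,
\[
	A_0:=\bigoplus_{l=1}^nA_l,\qquad \gamma(z):=\big(\gamma_l(z)\big)_{l=1}^n,\qquad m:=\sum_{l=1}^nm_l,\qquad \mu:=\sum_{l=1}^n\mu_l\,.
\]
Then $\mu$ is the measure of $m$, the map $\gamma$ is a $\gamma$-field for $(A_0,m)$, and
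\begin{equation}\label{defect}
	\big(\gamma(z),z\gamma(z);1,m(z)\big)\in\Gamma_\Sigma\,.
\end{equation}
If $\Gamma_l$ is a boundary function, then $\gamma_l(z)\neq0$. Hence $\Im m(z)/\Im z=\|\gamma(z)\|^2>0$, and $-1/m$ is a Herglotz function. We denote its measure by $\nu$.

Krein's resolvent formula takes the following form.

\begin{lemma}\label{krein}
	The relation $A$ is selfadjoint, and for $v\in H$ and $z\in\C\setminus\R$
	\begin{equation}\label{resolvent}
		(A-z)^{-1}v=(A_0-z)^{-1}v-\frac{(v,\gamma(\bar z))}{m(z)}\,\gamma(z)\,.
	\end{equation}
\end{lemma}
\begin{proof}
	Summing over $l$ shows that \eqref{green} holds on $\Gamma_\Sigma$, so $A$ is symmetric. Put $f:=(A_0-z)^{-1}v$ and $c:=(v,\gamma(\bar z))$. By Lemma~\ref{edge}, $(ii)$, we have $(f,zf+v;0,c)\in\Gamma_\Sigma$. Subtract $c/m(z)$ times the element \eqref{defect}. The result has $\beta$-component zero, so $(f',zf'+v)\in A$, where $f'$ is the right side of \eqref{resolvent}. In particular $\ran(A-z)=H$, and both assertions follow.
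\end{proof}

\section{Computation of multiplicity for singular spectrum}

We now prove the theorem of Simonov and Woracek.

\begin{theorem}[{\cite[Theorem 4.1]{SW14}}]\label{main}
	Let $A$ be a pasting as in Definition~\ref{pasting}, with spectral measure $E$ and multiplicity function $N_A$. Write $E_s=E_{s,ac}+E_{s,s}$ with $E_{s,ac}\ll\mu$ and $E_{s,s}\perp\mu$, and define $r$ by \eqref{r}. Then
	\begin{enumerate}[{\rm(I)}]
		\item $E_{s,ac}\sim\one_{\{r>1\}}\cdot\mu_s$;
		\item $N_A=r-1$ holds $E_{s,ac}$-a.e.;
		\item $N_A=1$ holds $E_{s,s}$-a.e.
	\end{enumerate}
\end{theorem}

\noindent
The proof also identifies the remaining part of the singular spectrum: $E_{s,s}\sim\nu_s$.

\begin{flushleft}\textbf{Stage 1: Pasting exchanges one layer of spectrum.}\end{flushleft}

\begin{proposition}\label{exchange}
	We have $A_{op}\oplus Q_\mu\cong Q_\nu\oplus Q_{\mu_1}\oplus\dots\oplus Q_{\mu_n}$.
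\end{proposition}
\begin{proof}
	Put $\varphi(z):=\gamma(z)/m(z)$. Dividing \eqref{defect} by $m(z)$ gives
	\[
		\big(\varphi(z),z\varphi(z);1/m(z),1\big)\in\Gamma_\Sigma\,.
	\]
	The difference of two such elements has $\beta$-component zero, and so yields an element of $A$. Moreover,
	\[
		\|\varphi(z)\|^2=\frac{\Im m(z)}{|m(z)|^2\,\Im z}=\frac{\Im(-1/m(z))}{\Im z}\,.
	\]
	Thus $\varphi$ is a $\gamma$-field for $(A,-1/m)$, while $\gamma$ is one for $(A_0,m)$. The values of $\varphi$ and of $\gamma$ span the same closed subspace $K$. By Lemma~\ref{model}, $K$ reduces both $A$ and $A_0$, and their operator parts in $K$ are unitarily equivalent to $Q_\nu$ and $Q_\mu$, respectively. By \eqref{resolvent}, $A|_{K^\perp}=A_0|_{K^\perp}$. Calling the operator part of this relation $B$, we get
	\[
		A_{op}\oplus Q_\mu\ \cong\ Q_\nu\oplus B\oplus Q_\mu\ \cong\ Q_\nu\oplus(A_0)_{op}\,.
	\]
	By Lemma~\ref{edge}, $(iii)$, we have $(A_0)_{op}\cong Q_{\mu_1}\oplus\dots\oplus Q_{\mu_n}$.
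\end{proof}

\begin{flushleft}\textbf{Stage 2: The two layers share no singular part.}\end{flushleft}

\begin{proposition}\label{overlap}
	If a measure $\tau$ satisfies $\tau\leq\mu$ and $\tau\leq\nu$, then $\tau\leq\lambda$.
\end{proposition}
\begin{proof}
	Let $I=[x-\varepsilon,x+\varepsilon]$ with $\varepsilon>0$, and put $z:=x+i\varepsilon$. For $t\in I$ we have $|t-z|^2\leq2\varepsilon^2$. Hence \eqref{poisson}, applied to $m$ and to $-1/m$, gives
	\[
		\frac{\mu(I)}{2\varepsilon}\leq\Im m(z)\leq|m(z)|,\qquad
		\frac{\nu(I)}{2\varepsilon}\leq\Im\frac{-1}{m(z)}\leq\frac1{|m(z)|}\,.
	\]
	Multiplying, we find $\tau(I)^2\leq\mu(I)\nu(I)\leq\lambda(I)^2$. Covering a Borel set by countably many intervals now gives $\tau\leq\lambda$.
\end{proof}

\begin{flushleft}\textbf{Stage 3: Counting.}\end{flushleft}

\begin{proof}[Proof of Theorem~\ref{main}]
	Put $\rho:=\mu+\nu$, choose a Borel density $d=D_\rho\mu$ with values in $[0,1]$, and set
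	\[
		X:=\{d>0\},\qquad Y:=\{d<1\}\,.
	\]
	Then $\mu\sim\one_X\cdot\rho$, $\nu\sim\one_Y\cdot\rho$, and $X\cup Y=\R$. Since $D_\rho\mu_l=d\cdot D_\mu\mu_l$, the number of indices $l$ with $D_\rho\mu_l>0$ equals $r\one_X$, $\rho$-a.e. Proposition~\ref{exchange} shows that $A_{op}$ acts in a separable space and that $E\ll\rho$. By \eqref{rules} it also gives
	\begin{equation}\label{count}
		N_A+\one_X=\one_Y+r\one_X\qquad\rho\text{-a.e.}
	\end{equation}
	Proposition~\ref{overlap} applies to $\tau:=d(1-d)\cdot\rho$. Hence $\one_{X\cap Y}\cdot\rho\ll\lambda$, that is, $\rho_s(X\cap Y)=0$. So $Y$ agrees with $\R\setminus X$ up to a $\rho_s$-null set, and \eqref{count} becomes
	\begin{equation}\label{final}
		N_A=r-1\ \text{ on }X,\qquad N_A=1\ \text{ on }\R\setminus X,\qquad\rho_s\text{-a.e.}
	\end{equation}
	By \eqref{rules} we have $E_s\sim\one_{\{N_A>0\}}\cdot\rho_s$. Since $\mu\sim\one_X\cdot\rho$, the measures $E_{s,ac}$ and $E_{s,s}$ are the restrictions of $E_s$ to $X$ and to $\R\setminus X$, respectively. Thus \eqref{final} proves (II) and (III). It also gives
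	\[
		E_{s,ac}\sim\one_{\{r>1\}}\one_X\cdot\rho_s\sim\one_{\{r>1\}}\cdot\mu_s,\qquad
		E_{s,s}\sim\one_Y\cdot\rho_s\sim\nu_s\,,
	\]
	which proves (I) and the additional assertion.
\end{proof}

\appendix
\section{The absolutely continuous spectrum}

Formula \eqref{count} holds on the whole spectrum. If one admits Fatou's theorem, it also returns the known description of the absolutely continuous part, which in \cite{SW14} is taken from \cite{GT}. Here the subscript $ac$ refers to $\lambda$.

\begin{corollary}
	We have $E_{ac}\sim\mu_{ac}$, and $N_A=r$ holds $E_{ac}$-a.e.
\end{corollary}
\begin{proof}
	By Fatou's theorem, a Herglotz function $h$ with measure $\sigma$ has a finite limit $h(x+i0)$ for $\lambda$-a.a.\ $x$, and $\Im h(x+i0)=\pi(1+x^2)D_\lambda\sigma_{ac}(x)$ holds $\lambda$-a.e. Applied to $m$ and $-1/m$, this shows that $m(x+i0)$ is finite and nonzero $\lambda$-a.e. Since $\Im(-1/m)=\Im m/|m|^2$, it follows that $\mu_{ac}\sim\nu_{ac}\sim\rho_{ac}$. Hence both $X$ and $Y$ carry $\rho_{ac}$, and \eqref{count} gives $N_A=r\geq1$, $\rho_{ac}$-a.e. Now use the first relation in \eqref{rules}.
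\end{proof}

\end{document}
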